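\documentclass[10pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\LIP}{LIP}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Density in energy of Lipschitz functions via the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Eriksson-Bique's theorem that Lipschitz functions are dense in energy in $N^{1,p}(X)$, for every $p\in[1,\infty)$ and every complete separable metric space $X$ with a Radon measure that is positive and finite on balls.

A ball of $X$ is placed in the Hilbert cube. The function and its upper gradient are replaced by majorants that are lower semicontinuous on the cube and infinite off the ball, and the approximations are infima of integrals along curves in the cube. Convexity of the cube makes them Lipschitz, and its compactness identifies their limit up to a small error. No discrete paths, flows or measures on curves are used.
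\end{abstract}
\maketitle

\section{Introduction}

This paper concerns Lipschitz approximation in the Newton-Sobolev space $N^{1,p}(X)$ of Shanmugalingam \cite{Sha}, which consists of the $p$-integrable functions that have a $p$-integrable upper gradient. We write $g_f$ for the minimal $p$-weak upper gradient of such a function $f$; the definitions are recalled in Section \ref{sec:proof}. The Lipschitz functions with bounded support form the class $\LIP_b(X)$, and the asymptotic Lipschitz constant of a function $u$ is
\[
\lip_a[u](x):=\lim_{r\to0}\ \sup_{y\neq z\in B(x,r)}\frac{|u(y)-u(z)|}{d(y,z)},
\]
with the value $0$ at isolated points. Our aim is a simple proof of the main theorem of \cite{EB}.

\begin{theorem}[Eriksson-Bique]\label{thm:main}
Suppose that $(X,d)$ is a complete separable metric space, that $\mu$ is a Radon measure on $X$ giving every ball positive and finite measure, and that $1\le p<\infty$. For every $f\in N^{1,p}(X)$ there are functions $f_i\in\LIP_b(X)\subset N^{1,p}(X)$ such that
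\begin{enumerate}
\item $f_i\to f$ in $L^p(X)$;
\item $g_{f_i}\to g_f$ and $\lip_a[f_i]\to g_f$ in $L^p(X)$.
\end{enumerate}
\end{theorem}

The proof treats all exponents, including $p=1$, in the same way. Besides basic measure theory, it uses the Arzel\`a--Ascoli theorem for a compact target, the Banach--Saks theorem in Hilbert space, and three textbook facts about weak upper gradients, stated in Section \ref{ss:prelim}.

\subsection{Approximation scheme}

For $p>1$, density in energy in this generality is due to Ambrosio, Gigli and Savar\'e \cite{AGS}, who used gradient flows and optimal transport. Savar\'e \cite{Sav} gave a second proof, by a min-max principle for measures on curves. A short proof by Lu\v{c}i\'c and Pasqualetto \cite{LP}, again for $p>1$, rests on convex duality and Smirnov's superposition principle for normal currents. These works also identify Sobolev spaces defined by measures on curves, which we do not consider. A systematic comparison of the definitions for all $p\geq1$ is in \cite{AILP}.

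The direct approach goes back to Cheeger \cite[Section 5]{Che}. Given an upper gradient $g$ of $f$, one considers functions of the form
\begin{equation}\label{eq:idea}
x\mapsto\inf_\gamma\Big\{f(\text{endpoint of }\gamma)+\int_\gamma g_n\,ds\Big\},
\end{equation}
where $\gamma$ starts at $x$ and the continuous functions $g_n$ increase to $g$. One then tests the upper gradient inequality on a limit of almost minimizing curves; see also \cite[Proposition 2.17]{HK}. In a general space there are two obstacles. There may be too few curves for \eqref{eq:idea} to be Lipschitz, and almost minimizing curves may have no convergent subsequence.

Eriksson-Bique \cite{EB} overcame the first obstacle by using discrete paths, and the second by penalizing their distance from a sequence of compact Lusin sets. This requires a convergence theory for discrete paths: an interpolation, a total boundedness estimate under length and diameter bounds, and the lower semicontinuity of Riemann sums. The method was developed further in \cite{EP,CC}.

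We remove both obstacles by letting the curves leave $X$. Embed a closed ball $Y\subset X$ isometrically in a cube $Q=[0,D]^{\N}$ with the supremum distance. The cube is convex, and it is compact in the product topology. The usual proof of the Vitali--Carath\'eodory theorem, carried out in that topology, gives lower semicontinuous functions $F\geq f$ and $G\geq g$ on $Q$ which are close to $f$ and $g$ in $L^p(Y)$ and equal $+\infty$ off $Y$. With continuous $G_n\uparrow G$, our approximation is
\[
u_n(x)=\inf\Big\{F(\gamma(T))+\int_0^TG_n(\gamma(t))\,dt\ :\ \gamma:[0,T]\to Q\text{ is $1$-Lipschitz},\ \gamma(0)=x\Big\}.
\]
Three observations then do the work.
\begin{enumerate}
\item Constant curves give $u_n\le F$.
\item Straight segments show that $u_n$ is Lipschitz and $\lip_a[u_n]\le G$.
\item Almost minimizing curves subconverge because $Q$ is compact. The limit curve has finite $G$-integral, so it lies in $Y$ at almost every time, and by completeness at every time. Hence $\lim_n u_n\geq f$.
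\end{enumerate}
The discrete paths and their convergence theory, Lusin's theorem, and the splitting of $f$ into positive and negative parts are no longer needed.

The overall plan is that of \cite{Che,EB}, and Lemma \ref{lem:conv} is a variant of a lemma in \cite{EB}, proved again here. The idea of compactifying in a weaker topology, while keeping the metric to measure lengths and relying on completeness to return to $X$, is Savar\'e's \cite{Sav}. A linear ambient space is used in \cite{LP}, and also in \cite{EB}, where discrete paths are interpolated in $\ell_\infty$ with its norm topology. What appears to be new is to take both the majorants and the infimum on the compact convex cube.

\subsection{Further questions}

Lemmas \ref{lem:approx} and \ref{lem:limit} are pointwise statements, so they may be useful for the Newtonian spaces over other function norms discussed in \cite{EB}. The argument gives no estimate for $g_{f-f_i}$, and it does not address the question, also raised there, of density in norm.

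\vskip.3cm
\noindent\textbf{Outline:} Section \ref{ss:prelim} reduces the theorem to a one-sided estimate. The functions $u_n$ are constructed in Section \ref{ss:approx}, and their limit is bounded from below in Section \ref{ss:compact}. A cutoff finishes the proof in Section \ref{ss:final}.

\section{Proof of Approximation}\label{sec:proof}

\subsection{Preliminaries}\label{ss:prelim}

Let $X$, $\mu$ and $p$ be as in Theorem \ref{thm:main}. We write $\|\cdot\|_p$ for the norm of $L^p(X)$, and $t_+=\max\{t,0\}$. Measurable means $\mu$-measurable. Since $\mu$ is Radon, a measurable set of finite measure contains compact sets of nearly the same measure.

A Borel function $g:X\to[0,\infty]$ is an \emph{upper gradient} of $f:X\to[-\infty,\infty]$ if
\[
|f(\gamma(0))-f(\gamma(T))|\le\int_\gamma g\,ds
\]
for all nonconstant rectifiable curves $\gamma:[0,T]\to X$. The left side is read as $\infty$ if either value is infinite. A $1$-Lipschitz curve has speed at most one, so
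\begin{equation}\label{eq:ug}
f(\gamma(0))\le f(\gamma(T))+\int_0^Tg(\gamma(t))\,dt
\end{equation}
whenever $\gamma:[0,T]\to X$ is $1$-Lipschitz and the integral is finite. For constant curves this is trivial.

A measurable, everywhere defined function $f$ belongs to $N^{1,p}(X)$ if $\|f\|_p<\infty$ and $f$ has an upper gradient in $L^p(X)$. Its \emph{$p$-weak upper gradients} in $L^p(X)$ are the $L^p$-limits of such upper gradients. This agrees with the definition by modulus of curve families \cite[Chapters 1 and 2]{BB}. We use the following standard facts, none of which depends on completeness.
\begin{enumerate}
\item[(F1)] Each $f\in N^{1,p}(X)$ has a $p$-weak upper gradient $g_f\in L^p(X)$ which is a.e.\ less than or equal to every other one \cite[Theorem 2.5]{BB}.
\item[(F2)] If $u\in\LIP_b(X)$, then $\lip_a[u]$ is an upper gradient of $u$. Thus $u\in N^{1,p}(X)$ and $g_u\le\lip_a[u]$ a.e.\ \cite[Proposition 1.14]{BB}.
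\item[(F3)] Let $f,f_i\in N^{1,p}(X)$, and let $g_i\in L^p(X)$ be a $p$-weak upper gradient of $f_i$. If $f_i\to f$ and $g_i\to g$ in $L^p(X)$, then $g\geq g_f$ a.e.\ \cite[Proposition 2.3]{BB}.
\end{enumerate}

The first lemma shows that it is enough to bound $\lip_a[f_i]$ from above.

\begin{lemma}\label{lem:conv}
Let $f\in N^{1,p}(X)$ and $f_i\in\LIP_b(X)$. If $f_i\to f$ and $(\lip_a[f_i]-g_f)_+\to0$ in $L^p(X)$, then $g_{f_i}\to g_f$ and $\lip_a[f_i]\to g_f$ in $L^p(X)$.
\end{lemma}

\begin{proof}
Write $(g_f-g_{f_i})_+=\theta_ig_f$ with $0\le\theta_i\le1$, and let $\nu$ be the finite measure $g_f^p\,\mu$. By (F2), both $|g_{f_i}-g_f|$ and $|\lip_a[f_i]-g_f|$ are at most $(\lip_a[f_i]-g_f)_++\theta_ig_f$ a.e. Since $\|\theta_ig_f\|_p^p\le\int\theta_i\,d\nu$, it suffices to prove that $\int\theta_i\,d\nu\to0$.

If this fails, pass to a subsequence with $\int\theta_i\,d\nu\geq c>0$. By the Banach--Saks theorem, we may also assume that the means $\frac1N\sum_{i\le N}\theta_i$ converge in $L^2(\nu)$ to some $\theta$. Being uniformly bounded, they converge in $L^p(\nu)$ as well. As $g_{f_i}=(1-\theta_i)g_f+(g_{f_i}-g_f)_+$, and the last term tends to $0$ in $L^p(X)$,
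\[
\frac1N\sum_{i\le N}g_{f_i}\to(1-\theta)g_f\quad\text{in }L^p(X).
\]
The left side is a $p$-weak upper gradient of $\frac1N\sum_{i\le N}f_i$, which tends to $f$ in $L^p(X)$. So (F3) gives $\theta=0$ $\nu$-a.e., contradicting $\int\theta\,d\nu\geq c$.
\end{proof}

\subsection{Approximating function}\label{ss:approx}

In this subsection and the next we fix a function $f\in N^{1,p}(X)$, an upper gradient $g\in L^p(X)$ of $f$, a closed ball $Y\subset X$, and $\epsilon>0$.

Take $D>\diam Y$ and equip the cube $Q=[0,D]^{\N}$ with two distances,
\[
\|z-w\|_\infty=\sup_{k\geq1}|z_k-w_k|,\qquad\rho(z,w)=\sum_{k\geq1}2^{-k}|z_k-w_k|\le\|z-w\|_\infty.
\]
The second induces the product topology, so $(Q,\rho)$ is compact. If $(y_k)$ is a dense sequence in $Y$, then $y\mapsto(d(y,y_k))_k$ embeds $Y$ isometrically in $(Q,\|\cdot\|_\infty)$. We identify $Y$ with its image. Since $Y$ is complete, it is $\|\cdot\|_\infty$-closed in $Q$. It need not be $\rho$-closed, but its compact subsets are, because $\rho\le d$ on $Y$. This is all that the proof of the Vitali--Carath\'eodory theorem needs.

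\begin{lemma}\label{lem:vc}
Let $h:Y\to[-\infty,\infty]$ be measurable and $p$-integrable. There is a $\rho$-lower semicontinuous function $H:Q\to(-\infty,\infty]$, bounded from below, such that
\[
H\geq h\ \text{ everywhere on }Y,\qquad H=\infty\ \text{ on }Q\setminus Y,\qquad\|H-h\|_{L^p(Y)}\le\epsilon.
\]
If $h\geq0$, we can arrange that $\inf H>0$.
\end{lemma}

\begin{proof}
Suppose first that $h\geq0$, and let $\delta>0$. For $k\geq1$ choose a compact set $K_k\subset E_k:=\{y\in Y:h(y)\le k\delta\}$ with $\mu(E_k\setminus K_k)\le2^{-kp}$, and put
\[
H=\delta+\delta\sum_{k\geq1}1_{Q\setminus K_k}.
\]
The sets $Q\setminus K_k$ are $\rho$-open, so $H$ is $\rho$-lower semicontinuous. Clearly $H\geq\delta$, and $H=\infty$ off $Y$. On $Y$ we have
\[
1_{Q\setminus K_k}=1_{\{h>k\delta\}}+1_{E_k\setminus K_k}\qquad\text{and}\qquad h\le\delta+\delta\sum_{k\geq1}1_{\{h>k\delta\}}\le h+\delta.
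\]
Hence $H\geq h$ and $\|H-h\|_{L^p(Y)}\le\delta(\mu(Y)^{1/p}+1)$, which is as small as we wish.

For general $h$, take $M$ with $\|\max\{h,-M\}-h\|_{L^p(Y)}\le\epsilon/2$. Apply the first case to $\max\{h,-M\}+M$, with $\epsilon/2$ in place of $\epsilon$, and subtract $M$.
\end{proof}

Let $F$ and $G$ be the majorants that Lemma \ref{lem:vc} gives for $f|_Y$ and $g|_Y$. Fix $M,\delta>0$ with $F\geq-M$ and $G\geq\delta$. Both functions are finite at almost every point of $Y$, and so at some point. Set
\[
G_n(z)=\inf_{w\in Q}\{G(w)+n\rho(z,w)\}.
\]
Then $G_n$ is $n$-Lipschitz for $\rho$, and $\delta\le G_n\le G_{n+1}\le G$. Moreover $G_n\to G$ pointwise. Indeed, if $t<G(z)$, then $G>t$ on a $\rho$-ball about $z$ of some radius $r>0$, and so $G_n(z)\geq\min\{t,nr\}$.

A \emph{curve from $z\in Q$} will mean a map $\gamma:[0,T]\to Q$, with $0\le T<\infty$ and $\gamma(0)=z$, which is $1$-Lipschitz for $\|\cdot\|_\infty$. Define
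\begin{equation}\label{eq:un}
u_n(z)=\inf\Big\{F(\gamma(T))+\int_0^TG_n(\gamma(t))\,dt\ :\ \gamma:[0,T]\to Q\text{ is a curve from }z\Big\}.
\end{equation}

\begin{lemma}\label{lem:approx}
The functions $u_n$ have the following properties.
\begin{enumerate}
\item[A)] $-M\le u_n\le u_{n+1}\le F$.
\item[B)] $u_n|_Y$ is bounded and Lipschitz, and $\lip_a[u_n|_Y]\le G$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A) Use $F\geq-M$ and $0\le G_n\le G_{n+1}$, and take $T=0$ for the last inequality.

B) The segment $[z,w]$ between two points of $Q$ lies in $Q$. Running along it at unit speed, and continuing with any curve from $w$, gives
\[
u_n(z)\le u_n(w)+\|z-w\|_\infty\max_{[z,w]}G_n.
\]
Choosing $w$ with $F(w)<\infty$ shows that $u_n$ is bounded. Exchanging $z$ and $w$ then shows that $u_n$ is Lipschitz. If $z$ and $w$ lie within $\|\cdot\|_\infty$-distance $r$ of $x\in Y$, so does $[z,w]$, and the maximum is at most $G_n(x)+nr$. Let $r\to0$.
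\end{proof}

\subsection{A compactness result for curves in the cube}\label{ss:compact}

The curves in \eqref{eq:un} are free to leave $Y$, but in the limit they gain nothing by doing so.

\begin{lemma}\label{lem:limit}
For every $x\in Y$ we have $\lim_{n\to\infty}u_n(x)\geq f(x)$.
\end{lemma}

\begin{proof}
Let $c$ be a real number with $c>\lim_nu_n(x)$. We must show that $f(x)\le c$. Choose curves $\gamma_n:[0,T_n]\to Q$ from $x$ with
\begin{equation}\label{eq:cost}
F(\gamma_n(T_n))+\int_0^{T_n}G_n(\gamma_n(t))\,dt<c.
\end{equation}
Then $T_n\le S:=(c+M)/\delta$. Extend $\gamma_n$ to $[0,S]$ by keeping it constant after time $T_n$. These maps are $1$-Lipschitz into the compact space $(Q,\rho)$. By the Arzel\`a--Ascoli theorem, along a subsequence, $T_n\to T$ and $\gamma_n\to\gamma$ uniformly with respect to $\rho$. In particular $\rho(\gamma_n(T_n),\gamma(T))\to0$. Every coordinate of $\gamma$ is $1$-Lipschitz, so $\gamma|_{[0,T]}$ is a curve from $x$.

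For $n\geq m$, inequality \eqref{eq:cost} remains true with $G_m$ in place of $G_n$. Let $n\to\infty$, using that $F$ is lower semicontinuous and $G_m$ is Lipschitz for $\rho$. Then let $m\to\infty$, using monotone convergence. We obtain
\[
F(\gamma(T))+\int_0^TG(\gamma(t))\,dt\le c.
\]
Since $F\geq-M$, the integral is finite. Since $G=\infty$ off $Y$, it follows that $\gamma(t)\in Y$ for almost every $t\in[0,T]$, as well as for $t=0$. But $\gamma$ is continuous and $Y$ is closed for $\|\cdot\|_\infty$, so $\gamma([0,T])\subset Y$. Thus $\gamma|_{[0,T]}$ is a $1$-Lipschitz curve in $X$, and \eqref{eq:ug} yields
\[
f(x)\le f(\gamma(T))+\int_0^Tg(\gamma(t))\,dt\le F(\gamma(T))+\int_0^TG(\gamma(t))\,dt\le c.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in N^{1,p}(X)$ and $\epsilon>0$. By Lemma \ref{lem:conv}, it is enough to find $v\in\LIP_b(X)$ with
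\begin{equation}\label{eq:goal}
\|v-f\|_p\le3\epsilon\qquad\text{and}\qquad\|(\lip_a[v]-g_f)_+\|_p\le5\epsilon.
\end{equation}

\vskip.2cm
\noindent\textbf{Approximation on a ball:} Choose an upper gradient $g$ of $f$ with $\|g-g_f\|_p\le\epsilon$, and an open ball $B=B(x_0,R)$ with $\|f1_{X\setminus B}\|_p\le\epsilon$. Let $Y=\{x:d(x_0,x)\le R+2\}$, and construct $F$, $G$ and $u_n$ as above. By Lemmas \ref{lem:approx} and \ref{lem:limit},
\[
f\le\lim_{n\to\infty}u_n\le F\qquad\text{and}\qquad|u_n|\le M+|F|\qquad\text{on }Y.
\]
Dominated convergence gives $\lim_n\|u_n-f\|_{L^p(Y)}\le\|F-f\|_{L^p(Y)}\le\epsilon$. Fix $u=u_n|_Y$ with $\|u-f\|_{L^p(Y)}\le2\epsilon$.

\vskip.2cm
\noindent\textbf{Cutoff:} Let $\psi=\min\{1,(R+1-d(x_0,\cdot))_+\}$, and put $v=\psi u$ on $Y$ and $v=0$ elsewhere. The function $\psi u$ is bounded and Lipschitz, and its support has distance at least $1$ from $X\setminus B(x_0,R+2)$. So $v\in\LIP_b(X)$, and $\lip_a[v]=0$ outside $B(x_0,R+2)$. Inside that ball, since $\psi$ is $1$-Lipschitz and equals $1$ on $B$,
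\[
\lip_a[v]\le\psi\lip_a[u]+|u|\lip_a[\psi]\le G+|u|1_{X\setminus B}.
\]
Therefore, almost everywhere in $X$,
\begin{align*}
|v-f|&\le|u-f|1_Y+|f|1_{X\setminus B},\\
(\lip_a[v]-g_f)_+&\le(G-g)1_Y+|g-g_f|+|u-f|1_Y+|f|1_{X\setminus B}.
\end{align*}
Taking $L^p$-norms gives \eqref{eq:goal}.
\end{proof}

\begin{remark}
Completeness was used once, in Lemma \ref{lem:limit}, to pass from almost every time to every time. This is exactly where the theorem can fail without it. On $X=[-1,1]\setminus\{0\}$ with Lebesgue measure, the sign function $f$ has $g_f=0$, while Lipschitz functions $f_i\to f$ in $L^p(X)$ satisfy $\liminf_i\int\lip_a[f_i]\,d\mu\geq2$. In this example the limit curve can cross the missing point, where it spends only one instant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. \textbf{29} (2013), 969--996.

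\bibitem{AILP} L.~Ambrosio, T.~Ikonen, D.~Lu\v{c}i\'c and E.~Pasqualetto, \emph{Metric Sobolev spaces I: equivalence of definitions}, Milan J. Math. (2024); arXiv:2404.11190.

\bibitem{BB} A.~Bj\"orn and J.~Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{CC} E.~Caputo and N.~Cavallucci, \emph{Sobolev spaces via chains in metric measure spaces}, arXiv:2408.15071.

\bibitem{Che} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem{EB} S.~Eriksson-Bique, \emph{Density of Lipschitz functions in energy}, Calc. Var. Partial Differential Equations \textbf{62} (2023); arXiv:2012.01892.

\bibitem{EP} S.~Eriksson-Bique and P.~Poggi-Corradini, \emph{Density of continuous functions in Sobolev spaces with applications to capacity}, arXiv:2303.00649.

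\bibitem{HK} J.~Heinonen and P.~Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.

\bibitem{LP} D.~Lu\v{c}i\'c and E.~Pasqualetto, \emph{Yet another proof of the density in energy of Lipschitz functions}, Manuscripta Math. (2024); arXiv:2311.03119.

\bibitem{Sav} G.~Savar\'e, \emph{Sobolev spaces in extended metric-measure spaces}, in: New Trends on Analysis and Geometry in Metric Spaces, Lecture Notes in Math. 2296, Springer, 2022; arXiv:1911.04321.

\bibitem{Sha} N.~Shanmugalingam, \emph{Newtonian spaces: an extension of Sobolev spaces to metric measure spaces}, Rev. Mat. Iberoam. \textbf{16} (2000), 243--279.

\end{thebibliography}

\end{document}
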